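\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\againname}{}
\newtheorem*{againinner}{\againname}
\newenvironment{again}[2]{\renewcommand{\againname}{#1 \ref{#2}}\begin{againinner}}{\end{againinner}}

\newcommand{\CPbone}{\overline{\mathbb{CP}^2}}
\newcommand{\CPbar}[1]{\#^{#1}\overline{\mathbb{CP}^2}}
\newcommand{\punc}{\setminus{\rm int}(B^4)}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Slicing degree and twisting of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the slicing degree of a knot is determined, up to an error of one, by a three-dimensional unknotting problem. If $K$ bounds a disk of class $(a_1,\dots,a_n)$ in $\CPbar{n}$, then $K$ is obtained from the unknot by positive full twists with linking numbers $a_1,\dots,a_n,1,0,\dots,0$. The extra $1$ cannot be omitted. We also prove a stable form of the slice-ribbon conjecture: a disk becomes ribbon after blow-ups in its complement if and only if it is homotopy-ribbon, and one blow-up on the disk always makes it homotopy-ribbon.
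\end{abstract}
\maketitle

\section{Introduction}

The RBG constructions of Manolescu--Piccirillo \cite{MP} and Qin \cite{QinRBG} look for an exotic $\CPbar{n}$ by producing a knot that bounds a disk in a homotopy $\CPbar{n}$ and bounds no such disk in the standard one. This raises the question of which knots bound disks in the standard manifolds. The {\em slicing degree} $sd_+(K)$ is the least $k$ such that $K$ bounds a disk of self-intersection $-k$ in some $\CPbar{n}\punc$. It was introduced by Nakamura \cite{Nak} and studied by Qin \cite{Qin}, who obtained lower bounds from Khovanov homology and Floer theory.

The basic source of disks is twisting. Let $c$ be an unknot disjoint from $K$. Surgery on $c$ with coefficient $-1$ gives back $S^3$ and adds a right-handed full twist to the strands of $K$ that pass through $c$. We call this a {\em positive twist} of {\em weight} $|{\rm lk}(K,c)|$.

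\begin{definition}
The {\em twisting degree} $td_+(K)$ is the minimum of $\omega_1^2+\cdots+\omega_m^2$ over all sequences of positive twists, of weights $\omega_1,\dots,\omega_m$, that turn the unknot into $K$.
\end{definition}

One has $sd_+(K)\le td_+(K)$ by \cite[Lemma 2.8]{Nak}. However, twisting the unknot produces only disks with one minimum and no other critical points, and there is no evident reason for these to be efficient. For comparison, slice knots can have arbitrarily large unknotting number. The closest known converse is due to Cochran and Tweedy \cite[Theorem 5.7]{CT} (see also \cite[Section 2]{KMRS}). It says that a knot bounds a null-homologous disk in $\CPbar{n}\punc$ if and only if it is concordant to a knot obtained from a ribbon knot by $n$ positive twists of weight zero. This criterion is still four-dimensional. Our main theorem removes both the concordance and the ribbon knot, in every homology class, at the cost of a single twist of weight one.

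\begin{theorem}\label{thm:main}
If $K$ bounds a disk of class $(a_1,\dots,a_n)$ in $\CPbar{n}\punc$, then $K$ is obtained from the unknot by positive twists of weights $|a_1|,\dots,|a_n|,1,0,\dots,0$. In particular, every knot satisfies
$$sd_+(K)\le td_+(K)\le sd_+(K)+1.$$
\end{theorem}

The content of the theorem lies in the signs and the weights: Ohyama \cite{Ohyama} showed that every knot can be untied by two twists if both signs and arbitrary weights are allowed (see also \cite{Liv}). The error term is necessary.

\begin{proposition}\label{prop:sharp}
For each $j\ge0$ there is a knot $K$ with $sd_+(K)=4j$ and $td_+(K)=4j+1$.
\end{proposition}

We deduce Theorem \ref{thm:main} from an exact statement about disks. A disk $D$ bounded by $K$ is {\em homotopy-ribbon} \cite{CG} if $\pi_1(S^3\setminus K)$ surjects onto the {\em group} of $D$, that is, the fundamental group of its exterior. A {\em twisted ribbon disk} is a ribbon disk in $B^4$ followed by the trace of a sequence of positive twists; these are the disks one would call ribbon in $\CPbar{n}$. To {\em stabilize} a disk is to blow up finitely many points in its complement.

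\begin{theorem}\label{thm:ribbon}
Let $D$ be a disk in $\CPbar{n}\punc$ and let $r\ge0$. Some stabilization of $D$ is diffeomorphic to a twisted ribbon disk with $r+1$ minima if and only if $D$ is homotopy-ribbon and its group is generated by $r+1$ meridians.
\end{theorem}

Thus, after stabilization, the fundamental group is the only obstruction to removing the maxima and minima of a disk. For instance, every knot that is homotopy-ribbon in $B^4$ is obtained from a ribbon knot by positive twists of weight zero. The case $r=0$ shows that a knot is obtained from the unknot by such twists exactly when it bounds a disk with group $\Z$ in some $\CPbar{n}\punc$. Instanton obstructions to sequences of this kind were found by Imori, Park and Taniguchi \cite{IPT}.

The same method applies to concordances and to surfaces of higher genus.

\begin{theorem}\label{thm:genus}
Let $K$ be a knot.
\begin{enumerate}[(a)]
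\item If $K_0$ is concordant to $K$, then $K$ is obtained from $K_0$ by positive twists of weights $1,0,\dots,0$.
\item The knot $K$ is obtained by positive twists of weights $1,0,\dots,0$ from a knot whose Seifert genus is at most the slice genus $g_4(K)$.
\end{enumerate}
\end{theorem}

Consequently, a three-dimensional twisting inequality for an additive invariant always implies its four-dimensional counterparts.

\begin{corollary}\label{cor:inv}
Let $\beta$ be a real-valued knot invariant, additive under connected sum. Suppose that a positive twist of weight $\omega$ increases $\beta$ by at most $f(\omega)$, for some function $f\colon\Z_{\ge0}\to\mathbb{R}$ with $f(0)=0$. Then $\beta$ is a concordance invariant, and $\beta(K)\le\sum f(|a_i|)$ whenever $K$ bounds a disk of class $(a_1,\dots,a_n)$ in $\CPbar{n}\punc$. If $\beta$ is a lower bound for the Seifert genus, then it is a lower bound for the slice genus.
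\end{corollary}

Finally, we use a four-dimensional construction to untwist a family of knots that need not be slice. Together with a theorem of Brod \cite{Brod}, this settles an entry left open in the tables of \cite{Qin}.

\begin{proposition}\label{prop:amph}
Every strongly negative amphichiral knot $K$ bounds a disk of class $(1,0)$ in $\CPbar{2}\punc$ and satisfies $td_+(K)\le1$. In particular, $sd_+(8_{18})=1$.
\end{proposition}

Our proofs give no bound on the number of twists of weight zero, and they do not decide the slice-ribbon conjecture in $B^4$.

\medskip

{\bf Organization of the paper.} Section \ref{basic} relates twists to surfaces. In Section \ref{handles}, we use blow-ups to remove $1$- and $3$-handles and to standardize the remaining $2$-handles. Section \ref{twisting} contains the proofs of the main theorems, and Section \ref{examples} treats the examples.

{\bf Conventions.} We work in the smooth, oriented category. Surfaces are connected and properly embedded unless stated otherwise. A blow-up is always a connected sum with $\CPbone$. Two surfaces are called diffeomorphic if the corresponding pairs are. The right-handed trefoil has signature $-2$.

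\section{Basic properties}\label{basic}

Let $B_n=\CPbar{n}\punc$ and $W_n=(S^3\times I)\,\CPbar{n}$. The {\em class} of a surface in $B_n$ or $W_n$ is the list of its intersection numbers with the $n$ exceptional spheres. Every automorphism of the lattice $\Z^n$ is a signed permutation, so diffeomorphic surfaces have the same class up to order and signs. We write $E(\,\cdot\,)$ for the exterior of a knot or surface. A {\em meridian} is any conjugate of the oriented meridian in the fundamental group of the exterior.

Stabilizing a surface appends zeros to its class. It changes neither the group of the surface nor the maps to this group from the groups of the boundary knots.

Suppose that $K_1$ is obtained from $K_0$ by a positive twist along $c$. Attaching a $(-1)$-framed $2$-handle to $S^3\times I$ along $c$ gives $W_1$, in which $K_0\times I$ is an annulus from $K_0$ to $K_1$. By stacking, a sequence of twists of weights $\omega_1,\dots,\omega_m$ gives an annulus of class $(\omega_1,\dots,\omega_m)$ in $W_m$. We call it a {\em twisting annulus}. In particular, we get a twisting annulus by attaching $(-1)$-framed handles along an unlink disjoint from $K_0$, since they can be attached one at a time.

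\begin{definition}
A {\em twisted ribbon disk with $r+1$ minima} is the union in $B_m=B^4\cup W_m$ of a twisting annulus and a disk in $B^4$ obtained by joining $r+1$ standard disks with $r$ bands in $S^3$.
\end{definition}

\begin{lemma}\label{lem:easy}
A twisted ribbon disk with $r+1$ minima is homotopy-ribbon, and its group is generated by $r+1$ meridians.
\end{lemma}

\begin{proof}
The exterior of the ribbon disk is built from a $0$-handle, $r+1$ $1$-handles representing meridians, and $2$-handles \cite[Section 6.2]{GS}. Each twist adds a $2$-handle. Turned upside down, this decomposition has only handles of index at least two, so the group of the boundary of the exterior surjects. That group is a quotient of the knot group.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $F$ be a surface in $B_n$ or $W_n$. If an embedded sphere meets $F$ transversely in exactly one point, then $E(F)$ is simply connected.
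\end{lemma}

\begin{proof}
Since the ambient manifold is simply connected, $\pi_1(E(F))$ is normally generated by a meridian. The punctured sphere is a null-homotopy of this meridian.
\end{proof}

We can always create such a sphere by blowing up a point of $F$. This appends a $1$ to the class of $F$.

\section{Handle moves}\label{handles}

Let $Y$ be a compact connected $3$-manifold and let $L$ be a framed link in its interior. We write $Y_L$ for the result of surgery on $L$. The {\em trace} of $L$ is the $2$-handle cobordism from $Y$ to $Y_L$. Each component $h$ of $L$ has a belt circle $h^*\subset Y_L$, the core of its surgery solid torus. The meridian of $h^*$ is the framing curve of $h$, and conversely. The belt circles form the {\em dual link} $L^*\subset -Y_L$, which describes the trace turned upside down.

Let $O_m$ denote an $m$-component unlink with framings $-1$, contained in a ball. We write $L\approx L'$ if $L$ and $L'$ are related by isotopies, handle slides, and additions or deletions of a split copy of $O_1$. Additions can be made first and deletions last. Hence $L\approx L'$ means that some $L\sqcup O_m$ and $L'\sqcup O_{m'}$ are related by slides and isotopy. A slide induces a diffeomorphism of traces, which we use to identify the surgered manifolds. We need three standard facts \cite[Chapter 5]{GS}.
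\begin{enumerate}
\item[(H1)] Sliding $h$ over $k$ has the effect of sliding $k^*$ over $h^*$, and leaves the other belt circles alone. Adding $O_1$ to $L$ adds $O_1$ to $L^*$.
\item[(H2)] If $L=L_0\cup L_1$, then any isotopy of $L_1$ in $Y_{L_0}$ is realized by isotopies in $Y$ and slides over $L_0$.
\item[(H3)] Suppose that a component $c$ bounds a disk and has framing $-1$. Sliding over $c$ all strands that meet the disk splits off $c$ and gives those strands a right-handed full twist.
\end{enumerate}
Any crossing can be changed by a full twist of either prescribed handedness on its two strands, for a suitable choice of twisting disk. Reversing (H3), we can therefore change any crossing of $L$ by adding a copy of $O_1$ and sliding over it twice. This may alter the framings.

\subsection{Trading handles}
We adapt the handle trading argument of the $h$-cobordism theorem \cite[Section 8]{Milnor}. That argument fails in dimension four because homotopic links in a $3$-manifold need not be isotopic. Blow-ups supply the missing crossing changes, and they also supply spare $2$-handles without creating $3$-handles.

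\begin{lemma}\label{lem:place}
Let $\gamma\subset Y$ be a link whose components are null-homotopic in the trace of $L$. Then some $L\sqcup O_m$ can be slid to a framed link that has a sublink isotopic to $\gamma$, with some framing.
\end{lemma}

\begin{proof}
Each component $\gamma_i$ is a product of conjugates of components of $L$ and their inverses in $\pi_1(Y)$. Add a split $(-1)$-framed unknot $e_i$, and slide it over $L$ until it is homotopic to $\gamma_i$. The link $\bigcup e_i$ now differs from $\gamma$ by isotopy and finitely many crossing changes. Realize each crossing change as above.
\end{proof}

In the next statement, a cobordism between $3$-manifolds with boundary is understood to be a product along the boundary. The feet of all $1$-handles are placed in a ball around the base point, so that each $1$-handle represents an element of the fundamental group.

\begin{proposition}\label{prop:trade}
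Let $C$ be a connected cobordism between connected $3$-manifolds $M_0$ and $M_1$. Suppose that $\pi_1(M_1)\to\pi_1(C)$ is onto, and that $\pi_1(C)$ is generated by the image of $\pi_1(M_0)$ together with elements $x_1,\dots,x_r$. Then some $C\,\CPbar{m}$ is built from $M_0\times I$ using only $2$-handles and $r$ $1$-handles, which represent $x_1,\dots,x_r$.
\end{proposition}

\begin{proof}
Start with a decomposition without $0$- or $4$-handles, and let $y_1,\dots,y_p$ be its $1$-handles. We first show how to replace them by the required ones without changing the number of $3$-handles.

For each $i$, create a cancelling $1$/$2$-handle pair and slide one foot of the new $1$-handle around a loop, so that it represents $x_i$. Let $Y$ be the level above all the $1$-handles. In $\pi_1(C)$, each $y_j$ equals a word $w_j$ in $\pi_1(M_0)$ and the $x_i$. Represent $y_j^{-1}w_j$ by a curve $\gamma_j\subset Y$ that runs once over $y_j$ and over no other $y_l$. The cobordism $C$ is obtained from the trace of its $2$-handles by attaching $3$-handles to both ends. Hence the two have the same fundamental group, and $\gamma_j$ is null-homotopic in the trace. By Lemma \ref{lem:place}, after blow-ups and slides there are $2$-handles attached along $\gamma_1,\dots,\gamma_p$. They cancel $y_1,\dots,y_p$, whatever their framings.

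Now apply this procedure to $C$ turned upside down, with no extra generators. This removes the $3$-handles. Then apply it to $C$ right side up.
\end{proof}

\subsection{Standardizing the 2-handles}
The $2$-handles given by Proposition \ref{prop:trade} need not be attached along an unlink, so they do not yet describe twists. To correct this, we compare different ways of cancelling the same $3$-handles.

Let $Y$ be closed, and let $T=T_1\cup\dots\cup T_q$ be disjoint embedded spheres in $Y_L$. A link in $Y_L$ is {\em dual} to $T$ if it has $q$ components and its $i$-th component meets $T_j$ transversely in $\delta_{ij}$ points. We call a sublink $Q\subset L$ a {\em cancelling sublink} if $Q^*$ is isotopic to a link dual to $T$.

\begin{lemma}\label{lem:two}
If $Q$ and $F$ are disjoint cancelling sublinks of $L$, then $L\setminus Q\approx L\setminus F$.
\end{lemma}

\begin{proof}
First suppose that $Q^*$ and $F^*$ are simultaneously dual to $T$, after an isotopy of $T$. The twice-punctured spheres are then disjoint annuli in $Y_{L\setminus(Q\cup F)}$, joining the framing curves of $Q$ to those of $F$. Thus $Q$ and $F$ are isotopic framed links in this manifold, and the claim follows from (H2).

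In general, $Q^*\cup F^*$ can be brought to this position by isotopies and finitely many crossing changes between $Q^*$ and $F^*$. It suffices to realize one such change without altering the classes of $L\setminus Q$ and $L\setminus F$.

Choose a small disk in $Y_L$ that meets $L^*$ in just two points, one on $Q^*$ and one on $F^*$, such that a right-handed twist along it makes the change. Let $c$ be its boundary, with framing $-1$ relative to the disk. We may regard $c$ as a framed curve in $Y\setminus L$. Blowing down identifies $Y_{L\cup c}$ with $Y_L$ and changes the chosen crossing. The isotopy classes of $Q^*$ and $F^*$ separately are unchanged, so $Q$ and $F$ are cancelling sublinks of $L\cup c$.

In $Y_L\setminus Q^*$, which is a subset of $Y_{L\setminus Q}$, the curve $c$ is isotopic to a meridian of a component of $Q^*$. This meridian bounds a once-punctured sphere isotopic to some $T_j$, which misses $Q^*$ and induces the same framing as the meridian disk. So $c$ is a $(-1)$-framed unknot in $Y_{L\setminus Q}$. By (H2), we get $(L\cup c)\setminus Q\approx L\setminus Q$. The same argument applies to $F$.
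\end{proof}

\begin{lemma}\label{lem:slide}
Suppose that $L$ and $L'$ are related by slides and isotopy. If $Q\subset L$ and $Q'\subset L'$ are cancelling sublinks for the same spheres $T\subset Y_L=Y_{L'}$, then $L\setminus Q\approx L'\setminus Q'$.
\end{lemma}

\begin{proof}
We introduce a cancelling sublink that takes no part in the slides. Let $F$ consist of one small $(-1)$-framed meridian of each component of $Q$. Blowing down identifies $Y_F$ with $Y$, in such a way that $F^*$ again consists of these meridians. Given a framed link $\Lambda$ in $Y\setminus F^*=Y_F\setminus F^*$, regard it as a link in the complement of $F$, and let $\widehat\Lambda$ be its union with $F$. By construction $Y_{\widehat\Lambda}=Y_\Lambda$, and the components of $\Lambda$ have the same belt circles in both. By (H3),
\begin{equation}\label{eq:hat}
\widehat\Lambda\approx\Lambda.
\end{equation}

A meridian of a surgery curve is isotopic, after integral surgery, to its belt circle. Hence $F^*$ is isotopic to $Q^*$ in $Y_L$, and both $Q$ and $F$ are cancelling sublinks of $\widehat L$.

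After replacing $L'$ by an isotopic link, we may pass from $L$ to $L'$ by slides alone, along bands that miss $F^*$. These slides take $\widehat L$ to $\widehat{L'}$ and do not involve $F$. Therefore $\widehat L\setminus F\approx\widehat{L'}\setminus F$, and by (H1) the sublink $F$ is still cancelling in $\widehat{L'}$. So is $Q'$. Combining \eqref{eq:hat} with Lemma \ref{lem:two}, we obtain
\[
L\setminus Q\;\approx\;\widehat L\setminus Q\;\approx\;\widehat L\setminus F\;\approx\;\widehat{L'}\setminus F\;\approx\;\widehat{L'}\setminus Q'\;\approx\;L'\setminus Q'.\qedhere
\]
\end{proof}

We use the following consequence of Cerf theory \cite{Cerf}, which underlies Kirby's calculus; see \cite{Kirby}, \cite[Theorem 4.2.12]{GS} and \cite[Section 4]{GK}. {\em Two decompositions into $2$-handles of a $4$-dimensional cobordism between closed connected $3$-manifolds become related by handle slides and isotopies after cancelling $1$/$2$- and $2$/$3$-handle pairs are added to each.}

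\begin{proposition}\label{prop:std}
Let $L\subset S^3$ be a framed link whose trace is diffeomorphic to $W_n$. Then, for some $m$, the link $L\sqcup O_m$ is related to $O_{n+m}$ by slides and isotopy.
\end{proposition}

\begin{proof}
Apply the statement above to the decompositions given by $L_0=L$ and $L_1=O_n$. Let $Y$ be the level above the $1$-handles. We obtain framed links
$$\Lambda_i=P_i\cup L_i\cup Q_i\subset Y\qquad(i=0,1),$$
related by slides and isotopy, where $P_i$ cancels the $1$-handles and $Q_i$ cancels the $3$-handles of the $i$-th decomposition.

We may assume that both decompositions have the same attaching spheres $T$ for the $3$-handles. Indeed, suppose that $g_1^*\cup\dots\cup g_q^*$ is dual to $T$. A $3$-handle slide tubes some $T_j$ to a parallel copy of some $T_l$, along an arc that we can take to miss this link. The new sphere has one extra intersection point, with $g_l^*$. Sliding $g_l^*$ over $g_j^*$ along an arc in the new sphere restores duality. By (H1) this is a slide within $Q_i$, so it does not affect $\Lambda_i\setminus Q_i$. Dually, after slides within $P_i$, we may assume that both decompositions have the same belt spheres $S$ for the $1$-handles.

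Lemma \ref{lem:slide} now gives $P_0\cup L_0\approx P_1\cup L_1$ in $Y$. After adding split $(-1)$-framed unknots to $L_0$ and $L_1$, these two links are related by slides and isotopy. By (H1), so are their duals. The duals lie in a $3$-sphere and have surgery $-Y$, and $P_0^*$ and $P_1^*$ are cancelling sublinks for $S$. A second application of Lemma \ref{lem:slide} gives $L_0^*\approx L_1^*$. Dualizing once more, $L_0\approx L_1$.
\end{proof}

\section{Twisting}\label{twisting}

In this section we prove the main theorems. The results of Section \ref{handles} enter through Proposition \ref{prop:trade}, Lemma \ref{lem:place} and the following observation.

\begin{lemma}\label{lem:product}
Let $L\subset S^3\setminus K_0$ be a framed link whose trace, as a link in $S^3$, is diffeomorphic to $W_n$. Then some stabilization of the annulus $K_0\times I$ in this trace is diffeomorphic to a twisting annulus.
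\end{lemma}

\begin{proof}
By Proposition \ref{prop:std}, some $L\sqcup O_m$ is turned into a $(-1)$-framed unlink by slides and isotopies. Place $O_m$ in a ball missing $K_0$, perturb the band of each slide to miss $K_0$, and extend each isotopy to an ambient isotopy that carries $K_0$ along. These slides and isotopies preserve the diffeomorphism type of the stabilized annulus.
\end{proof}

\subsection{Disks}

\begin{again}{Theorem}{thm:ribbon}
Let $D$ be a disk in $\CPbar{n}\punc$ and let $r\ge0$. Some stabilization of $D$ is diffeomorphic to a twisted ribbon disk with $r+1$ minima if and only if $D$ is homotopy-ribbon and its group is generated by $r+1$ meridians.
\end{again}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:easy}. Conversely, suppose that they hold, and let $K=\partial D$. Choose a small ball $B^4$ meeting $D$ in a standard disk $D_0$, with boundary an unknot $U$. The exterior of the remaining annulus is a cobordism $C$ from $E(U)$ to $E(K)$, and $\pi_1(C)$ is the group of $D$. Let $x_0,\dots,x_r$ be generating meridians. After conjugating all of them, we may assume that $x_0$ is the image of the generator of $\pi_1(E(U))$.

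Apply Proposition \ref{prop:trade} to $C$ and $x_1,\dots,x_r$. After stabilization, the ambient manifold is obtained from
$$H=B^4\cup(r\text{ $1$-handles})$$
by attaching $2$-handles along a link in $\partial H\setminus U$, and $D$ is identified with $D_0$. Let $\gamma_1,\dots,\gamma_r\subset\partial H$ be the standard curves, split from $U$, that run once over the $1$-handles. They represent $x_1,\dots,x_r$.

Since $x_i$ is a meridian, there is a word $w_i$ in $x_0,\dots,x_r$ with $x_i=w_ix_0w_i^{-1}$ in $\pi_1(C)$. Choose disjoint arcs from the $\gamma_i$ to $U$ that spell these words. Push a finger of $\gamma_i$ along its arc and across $U$, and call the result $b_i$. For one of the two ways of crossing $U$, the curve $b_i$ represents $x_iw_ix_0^{-1}w_i^{-1}$, which is trivial in $\pi_1(C)$. By Lemma \ref{lem:place}, applied to the exterior of $U$ in $\partial H$, we may assume after further stabilization that $r$ of the $2$-handles are attached along $b_1,\dots,b_r$. Let $H'$ be the union of $H$ with these $r$ handles.

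We claim that, whatever the framings, $H'$ is a $4$-ball in which $D_0$ is a ribbon disk with $r+1$ minima. Retract the fingers by an ambient isotopy of $\partial H$, and extend it over a collar. This takes $b_i$ to $\gamma_i$. It drags $U$ to its band sum with small meridians of the $\gamma_i$. It takes $D_0$ to the corresponding band sum of $D_0$ with meridian disks of the $\gamma_i$, pushed into $H$. Once the $2$-handles are attached along the $\gamma_i$, these meridian disks are isotopic to the cocores $D_1,\dots,D_r$. Before the bands are added, the pair $(H',D_0\cup\dots\cup D_r)$ is the boundary sum of $(B^4,D_0)$ with $r$ pairs of the form
$$\bigl(S^1\times B^3\cup\text{a $2$-handle along }S^1\times\{{\rm pt}\},\ \text{its cocore}\bigr).$$
A change of framing on $S^1\times\{{\rm pt}\}$ is induced by rotating the $B^3$ factor, so each of these is a standard disk in a $4$-ball. This proves the claim.

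The remaining $2$-handles are attached to $\partial H'=S^3$ in the complement of the ribbon knot. Their trace is the complement of a ball in some $B_N$, and hence is diffeomorphic to $W_N$. Lemma \ref{lem:product} completes the proof.
\end{proof}

\begin{corollary}\label{cor:cyclic}
A knot $K$ is obtained from the unknot by positive twists of weights $\omega_1,\dots,\omega_n,0,\dots,0$ if and only if it bounds a disk of class $(\omega_1,\dots,\omega_n,0,\dots,0)$ with cyclic group in some $B_N$.
\end{corollary}

\begin{proof}
The group of a disk is normally generated by a meridian. If it is cyclic, then it is generated by a meridian of $K$, and the disk is homotopy-ribbon. Now take $r=0$ in Theorem \ref{thm:ribbon} and Lemma \ref{lem:easy}. The weights are determined by the class, as noted in Section \ref{basic}.
\end{proof}

\begin{again}{Theorem}{thm:main}
If $K$ bounds a disk of class $(a_1,\dots,a_n)$ in $\CPbar{n}\punc$, then $K$ is obtained from the unknot by positive twists of weights $|a_1|,\dots,|a_n|,1,0,\dots,0$. In particular, every knot satisfies $sd_+(K)\le td_+(K)\le sd_+(K)+1$.
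\end{again}

\begin{proof}
Blow up a point of the disk. The new disk has class $(a_1,\dots,a_n,1)$, and its group is trivial by Lemma \ref{lem:dual}. Apply Corollary \ref{cor:cyclic}.
\end{proof}

\subsection{Annuli and higher genus}

\begin{proposition}\label{prop:annulus}
Let $A\subset W_n$ be an annulus from $K_0$ to $K_1$. Some stabilization of $A$ is diffeomorphic to a twisting annulus if and only if both maps $\pi_1(E(K_i))\to\pi_1(E(A))$ are onto.
\end{proposition}

\begin{proof}
The exterior of a twisting annulus is built from either end using only $2$-handles, so the condition is necessary. Conversely, Proposition \ref{prop:trade} with $r=0$ shows that, after stabilization, $E(A)$ is built from $E(K_0)\times I$ using only $2$-handles. Gluing back a neighborhood of $A$ puts us in the situation of Lemma \ref{lem:product}.
\end{proof}

\begin{again}{Theorem}{thm:genus}
Let $K$ be a knot.
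\begin{enumerate}[(a)]
\item If $K_0$ is concordant to $K$, then $K$ is obtained from $K_0$ by positive twists of weights $1,0,\dots,0$.
\item The knot $K$ is obtained by positive twists of weights $1,0,\dots,0$ from a knot whose Seifert genus is at most $g_4(K)$.
\end{enumerate}
\end{again}

\begin{proof}
For (a), blow up a point of the concordance and apply Lemma \ref{lem:dual} and Proposition \ref{prop:annulus}.

For (b), take a surface of genus $g=g_4(K)$ in $B^4$ and blow up one of its points. We get a surface $F\subset B_1$ of class $(1)$ that meets the exceptional sphere $S$ once. Write $F=F_0\cup A$, where $A$ is a collar of $K$ containing the point $F\cap S$. Let $H=F_0\times D^2$ be a thin normal neighborhood of $F_0$. Present $F_0$ as a disk with $2g$ bands, and choose simple closed curves $\gamma_1,\dots,\gamma_{2g}\subset F_0$ such that $\gamma_i$ runs once over the $i$-th band and over no other.

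Choose distinct points $\theta_0,\dots,\theta_{2g}\in\partial D^2$. Since $E(F)$ is simply connected, the disjoint curves $\gamma_i\times\{\theta_i\}$ bound generically immersed disks in $E(F)$. Blow up all intersections and self-intersections of these disks, and all of their intersections with $S$. This stabilizes $F$, and makes the disks embedded, pairwise disjoint, and disjoint from the proper transform of $S$.

Neighborhoods of the disks are $2$-handles that cancel the $1$-handles of $H$. Their union with $H$ is thus a $4$-ball meeting $F$ in $F_0$. In its boundary, the knot $K_0=\partial F_0$ is isotopic to the boundary of $F_0\times\{\theta_0\}$, so it has Seifert genus at most $g$. Outside the ball, $A$ is an annulus of class $(1,0,\dots,0)$ from $K_0$ to $K$, and it meets the proper transform of $S$ once. Apply Lemma \ref{lem:dual} and Proposition \ref{prop:annulus}.
\end{proof}

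\begin{proof}[Proof of Corollary \ref{cor:inv}]
If $K_0$ and $K$ are concordant, then so are $\#^mK_0$ and $\#^mK$. Theorem \ref{thm:genus}(a) gives $m\beta(K)\le m\beta(K_0)+f(1)$ for all $m\ge1$. Hence $\beta(K)\le\beta(K_0)$, and equality holds by symmetry. Similarly, under the respective hypotheses, Theorems \ref{thm:main} and \ref{thm:genus}(b) applied to $\#^mK$ give
$$m\beta(K)\le m\sum_i f(|a_i|)+f(1)\qquad\text{and}\qquad m\beta(K)\le m\,g_4(K)+f(1).$$
Divide by $m$ and let $m\to\infty$.
\end{proof}

\section{Examples}\label{examples}

\subsection{The error term}
Qin showed that $sd_+(T_{2,2j+1})=4j$ \cite[Theorem 1.6]{Qin}. This value is realized by $j$ twists of weight two, so $td_+(T_{2,2j+1})=4j$ as well. We now raise the twisting degree by adding a slice knot. The last step of the proof is a lattice argument of the kind used by Greene \cite{Greene} for pretzel knots.

\begin{again}{Proposition}{prop:sharp}
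For each $j\ge0$ there is a knot $K$ with $sd_+(K)=4j$ and $td_+(K)=4j+1$.
\end{again}

\begin{proof}
Let $\Pi$ be the negative-definite plumbing on a chain of five $(-2)$-spheres $v_1,\dots,v_5$, with a $(-3)$-sphere $w$ attached to $v_3$. Its boundary is, up to orientation, the double branched cover of the ribbon knot $P(3,3,-3)$. Let $J$ be this knot or its mirror, chosen so that $\partial\Pi=-\Sigma_2(J)$. Set $K=T_{2,2j+1}\#J$. Then $sd_+(K)=4j$. By Theorem \ref{thm:main} and Corollary \ref{cor:cyclic}, it suffices to rule out a disk $D\subset B_n$ for $K$ with cyclic group and class $(a_1,\dots,a_n)$, where $a_i\ge0$ and $\sum a_i^2=4j$.

We first show that every $a_i$ is even. By \cite[Theorem 1.5]{Qin}, odd integers $\lambda_i$ with $0\le\sum\lambda_ia_i\le4j$ satisfy
$$\sum_i(\lambda_i^2-1)\ge8V_s(K),\qquad\text{where } 2s=4j-\sum_i\lambda_ia_i.$$
Here the knot Floer invariants are $V_s(K)=V_s(T_{2,2j+1})=\max\{\lceil(j-s)/2\rceil,0\}$. Take $\lambda_i=a_i$ for odd $a_i$, and $\lambda_i=a_i-1$ for even $a_i$. If $o$ of the $a_i$ are odd, then the left side equals $4j-4s-o$, while the right side is at least $4j-4s$. Thus $o=0$.

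We can therefore form the double cover $X$ of $B_n$ branched along $D$. Since the group of $D$ is generated by a meridian, $X$ is simply connected. Its Euler characteristic is $2n+1$, so $b_2(X)=2n$. The signature formula for branched covers \cite{Gilmer} gives
$$\sigma(X)=2\sigma(B_n)-\tfrac12[D]^2+\sigma(K)=-2n+2j-2j=-2n.$$
Hence $X$ is negative-definite. Its boundary is the connected sum of $\Sigma_2(J)$ and a lens space. Attach a $3$-handle along the summing sphere, and cap off the lens space with a negative-definite linear plumbing. The result is a simply connected negative-definite manifold $X'$ with boundary $\Sigma_2(J)$.

By Donaldson's theorem \cite{Don}, the intersection form of $X'\cup\Pi$ is diagonal. The quotient $H_2(X'\cup\Pi)/H_2(\Pi)$ injects into $H_2(X',\partial X')\cong H^2(X')$, so it is torsion-free. On the other hand, in a suitable diagonal basis we have $v_i=e_i-e_{i+1}$ for $1\le i\le5$. Then $w$ has a common coefficient on $e_1,e_2,e_3$ and a common coefficient on $e_4,e_5,e_6$, and these differ by one. As $w^2=-3$, it follows that $w=\pm(e_1+e_2+e_3)$ or $w=\pm(e_4+e_5+e_6)$. So $H_2(\Pi)$ has index three in the span of $e_1,\dots,e_6$, a contradiction.
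\end{proof}

\subsection{Amphichiral knots}
A knot in $S^3\subset\mathbb{R}\times\mathbb{R}^3$ is {\em strongly negative amphichiral} if it can be made invariant under $\tau(x_0,x)=(x_0,-x)$ while passing through both fixed points. Kawauchi \cite{Kaw} used a quotient by this symmetry to show that such knots are rationally slice, and Levine \cite{Lev} showed that the resulting rational ball does not depend on the knot. We use a variant of their construction with a simply connected ambient manifold.

\begin{again}{Proposition}{prop:amph}
Every strongly negative amphichiral knot $K$ bounds a disk of class $(1,0)$ in $\CPbar{2}\punc$ and satisfies $td_+(K)\le1$. In particular, $sd_+(8_{18})=1$.
\end{again}

\begin{proof}
Let $\iota={\rm diag}(1,-1,-1,-1,-1)$ act on $S^4$. On an equatorial band $S^3\times[-1,1]$ it acts by $(p,t)\mapsto(\tau(p),-t)$, and it exchanges the two complementary balls. The annulus $K\times[-1,1]$ is invariant and contains both fixed points. Its quotient is a disk bounded by $K$ in the complement of a ball in $S^4/\iota$.

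Near each fixed point, choose an oriented chart $\mathbb{C}^2$ in which $\iota=-1$ and the annulus is a complex line. Replace the cone $\mathbb{C}^2/\pm1$ by its resolution, the disk bundle of Euler number $-2$ over $S^2$. The image of the line becomes a fiber. We obtain a closed manifold $M$ and a smooth disk $D\subset M\punc$ bounded by $K$, which meets each of two disjoint $(-2)$-spheres once.

The manifold $M$ is the union of the two disk bundles, so it is simply connected and negative-definite with $b_2=2$. Its diffeomorphism type does not depend on the charts, and for linear coordinate charts it inherits an effective torus action from $S^4$. By Orlik and Raymond \cite{OR}, a closed simply connected $4$-manifold with such an action is a connected sum of copies of $\mathbb{CP}^2$, $\CPbone$ and $S^2\times S^2$. Hence $M\cong\CPbar{2}$.

The two spheres form an orthogonal basis of $H_2(M;\mathbb{Q})$, so $[D]^2=-\frac12-\frac12=-1$, and $D$ has class $(1,0)$. Its group is trivial by Lemma \ref{lem:dual}. Corollary \ref{cor:cyclic} gives $td_+(K)\le1$.

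Finally, let $q\ge4$ be even and not divisible by $3$, and let $K_q$ be the closure of the $3$-braid $(\sigma_1\sigma_2^{-1})^q$. These knots are strongly negative amphichiral, and Brod \cite[Theorem A]{Brod} proved that they bound no null-homologous disk in any punctured $\#^n\mathbb{CP}^2$. By amphichirality the same holds for $\CPbar{n}$. Therefore $sd_+(K_q)=td_+(K_q)=1$. The knot $K_4$ is $8_{18}$.
\end{proof}

\end{document}
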